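\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Equilateral and separated sets in ZFC]
{Equilateral and separated sets in Hilbert generated Banach spaces:
a short proof in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming that some set of $\omega_1$ reals is nonmeager, Koszmider and
Ryduchowski found two nonseparable Banach spaces without uncountable
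equilateral sets. One is isomorphic to $\ell_2(\omega_1)$. The other is
Hilbert generated, has a copy of $\ell_2$ in each nonseparable subspace, and
has no uncountable $(1+\varepsilon)$-separated set of unit vectors.

We give a short, self-contained proof of this theorem which needs no
set-theoretic hypothesis. A single explicit renorming removes the uncountable
equilateral sets in both cases, and it does the same for $c_0(\omega_1)$.
This answers three questions of Koszmider and Ryduchowski.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
Let $\delta>0$. A subset $\Y$ of a Banach space is called
\begin{itemize}
\item $\delta$-separated if all distances between its distinct points are at
least $\delta$,
\item $\delta$-equilateral if all these distances are equal to $\delta$,
\item equilateral if it is $\delta$-equilateral for some $\delta>0$.
\end{itemize}
\end{definition}

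In infinite dimension one can always find an infinite
$(1+\varepsilon)$-separated set of unit vectors for some $\varepsilon>0$
(Elton and Odell \cite{elton-odell}). Infinite equilateral sets may fail to
exist (Terenzi \cite{terenzi}), although they are present in spaces containing
$c_0$ (\cite{mv}) and in uniformly smooth spaces of infinite dimension
(\cite{foss}).

For uncountable sets, H\'ajek, Kania and Russo \cite{hkr} proved the analogue
of the Elton--Odell theorem in nonseparable reflexive spaces. Nonseparable
spaces without uncountable equilateral sets were obtained first consistently
(\cite{pk-ck}) and then in ZFC (\cite{pk-kottman, kw}). None of those examples
is Hilbert generated, that is, the closure of the range of a bounded operator
defined on a Hilbert space. Hilbert generated examples are provided by the
following theorem. Koszmider and Ryduchowski \cite[Theorem 2]{kr} proved it
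under the hypothesis that there is a nonmeager set of reals of cardinality
$\omega_1$. We prove it in ZFC.

\begin{theorem}\label{main} $ $
\begin{enumerate}
\item The space $\ell_2(\omega_1)$ has an equivalent norm in which all
equilateral sets are countable.
\item There is a nonseparable Hilbert generated Banach space such that
$\ell_2$ embeds isomorphically into each of its nonseparable subspaces, all its
equilateral sets are countable, and for every $\varepsilon>0$ all
$(1+\varepsilon)$-separated subsets of its unit sphere are countable.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1) apply Proposition \ref{renorming} to $\ell_2(\omega_1)$ with $p=2$.
For (2) apply it with $p=\infty$ to the space $\W$ of Propositions
\ref{W-tame} and \ref{W-l2}. The remaining properties required in (2) are
given by these two propositions and survive an equivalent renorming.
\end{proof}

Proposition \ref{renorming} applies to $c_0(\omega_1)$ as well. So items (2),
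(3) and (5) of the question in \cite[Section 5]{kr} have positive answers in
ZFC.

The proof in \cite{kr} rests on a strong coloring of pairs of countable
ordinals, obtained from a nonmeager set by Kojman, Rinot and Stepr\=ans
\cite{krs}. The copies of $\ell_2$ are found there using the theory of weakly
Lindel\"of determined spaces and the Erd\H{o}s--Dushnik--Miller theorem.
Recently Borodulin-Nadzieja, Marsy and Ryduchowski \cite{bmr} gave a simpler
construction of a space without uncountable equilateral sets. It requires a
Suslin tree, and its norm is built from $\ell_1$-sums along chains. Some extra
hypothesis is unavoidable for the classes of combinatorial spaces used in these
papers, since under Martin's axiom for $\omega_1$ dense sets their members do
have uncountable equilateral sets (\cite[Theorem 3]{kr}, \cite{bmr}).

We use none of these tools, and the only result we quote is the
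$\Delta$-system lemma. We regard the coordinates as real numbers and add up,
with summable weights, the norms of the restrictions of a vector to rational
intervals. This sequence of norms determines the support of the vector. An
uncountable equilateral set would produce two nonzero disjointly supported
vectors with the same sequence, which is absurd. Thus (1) needs no coloring at
all. For (2) we also need a family of subsets of $\omega_1$, but it no longer
has to exclude equilateral sets, and the pigeonhole principle is enough to
verify its properties.

Several ingredients have earlier sources. The closest is the work of Koszmider
and Wark \cite{kw} on the norms $\|x\|_1+\|Tx\|$ on $\ell_1([0,1])$, where $T$
is an injective operator with separable range, for instance one given by
weighted sums over rational intervals. No such operator exists on
$\ell_2(\omega_1)$, and our map $\pi$ is a nonlinear substitute for it. The
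lower bound on tails (Lemma \ref{tails}) and the comparison of a vector with
infinitely many earlier disjoint tails both have counterparts in the proof of
\cite[Theorem 3]{kw}. The norm of $\W$ is a variant of the norms of Shelah and
Stepr\=ans \cite{ss} and Wark \cite{wark} which are used in \cite{kr}. As in
\cite{kr}, the lower $\ell_2$-estimate comes from an infinite homogeneous set.
We combine it with the gliding hump method of \cite{bp}. The unboundedness
argument in Lemma \ref{family}(2) is folklore (cf.\ \cite{walks}).

Section 2 introduces the norm and the family of sets. Section 3 proves the
renorming result, and with it Theorem \ref{main}(1). Section 4 supplies the
space for Theorem \ref{main}(2), and Section 5 recalls what is left open.

Banach spaces are real, subspaces are closed, and $\N=\{0,1,\dots\}$. For
$x\in\R^{\omega_1}$ we write $\supp(x)$ for the set where $x$ is nonzero, and
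$P_Ax$ for the function equal to $x$ on $A\subseteq\omega_1$ and to $0$
elsewhere. The finitely supported functions form $c_{00}(\omega_1)$, and
$1_{\{\alpha\}}$ is the $\alpha$-th unit vector. The $\ell_p$-norm of
$(s,t)\in\R^2$ is $\|(s,t)\|_p$. The $\Delta$-system lemma (see \cite{jech})
says that for any finite sets $F_\xi$, $\xi<\omega_1$, there are a finite set
$R$ and an uncountable $Z\subseteq\omega_1$ such that $F_\xi\cap F_\eta=R$ for
all distinct $\xi,\eta\in Z$.

\section{Norms and families}

\begin{definition}\label{def-tame}
Let $1<p\le\infty$. Let $\X\subseteq\R^{\omega_1}$ be a Banach space in which
$c_{00}(\omega_1)$ is dense, each $1_{\{\alpha\}}$ has norm one, and each $P_A$
is an operator of norm at most one. We call $\X$ $p$-tame if the following
hold.
\begin{enumerate}
\item[(a)] $\|x+y\|\ge\|(\|x\|,\|y\|)\|_p$ whenever $x,y\in\X$ have disjoint
supports.
\item[(b)] For any pairwise disjoint finite sets $F_\xi\subseteq\omega_1$,
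$\xi<\omega_1$, there are $\xi\ne\eta$ such that equality holds in {\rm(a)}
whenever $\supp(x)\subseteq F_\xi$ and $\supp(y)\subseteq F_\eta$.
\end{enumerate}
\end{definition}

Clearly $\ell_2(\omega_1)$ is $2$-tame and $c_0(\omega_1)$ is $\infty$-tame,
as in these spaces (a) is always an equality.

If $\X$ is $p$-tame, $x\in\X$ and $y\in c_{00}(\omega_1)$, then
$\|x-P_Fx\|\le\|x-y\|$ for every $F\supseteq\supp(y)$. So for each
$\varepsilon>0$ we have $\|x-P_Fx\|<\varepsilon$ for all sufficiently large
finite sets $F$. Consequently $\supp(x)$ is countable, and
$\|P_{I_k}x\|\to0$ for any pairwise disjoint sets $I_k$, $k\in\N$.

\begin{definition}\label{def-norm}
Fix an injection $r\colon\omega_1\to\R$. Let $U_0=\omega_1$ and let
$U_1,U_2,\dots$ list the preimages under $r$ of the open intervals with
rational endpoints. For $x$ in a $p$-tame space put
\[
\pi_n(x)=2^{-n}\|P_{U_n}x\|,\qquad
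\pi(x)=(\pi_n(x))_{n\in\N}\in\ell_1,\qquad
\nn{x}=\sum_{n\in\N}\pi_n(x).
\]
\end{definition}

Each $\pi_n$ is a seminorm and $\|x\|\le\nn{x}\le2\|x\|$, so $\nn{\cdot}$ is an
equivalent norm. Also $\nn{P_Ax}\le\nn{x}$ for every $A\subseteq\omega_1$.

\begin{lemma}\label{support}
If $\pi(x)=\pi(y)$, then $\supp(x)=\supp(y)$.
\end{lemma}

\begin{proof}
It suffices to check that $|x(\alpha)|=\inf\{\|P_{U_n}x\|:\alpha\in U_n\}$.
The inequality $\le$ is clear. Conversely, for every finite $F$ there is
$U_n\ni\alpha$ with $U_n\cap F\subseteq\{\alpha\}$, and then
$\|P_{U_n}x\|\le|x(\alpha)|+\|x-P_Fx\|$.
\end{proof}

The rest of this section is needed only for Theorem \ref{main}(2).

\begin{definition}\label{def-family}
For each $\beta<\omega_1$ fix any injection $e(\cdot,\beta)\colon\beta\to\N$.
Let $\A$ consist of all $A\subseteq\omega_1$ such that
\[
e(\alpha,\gamma)\le\min\{e(\alpha,\beta),e(\beta,\gamma)\}
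\quad\text{for all }\alpha<\beta<\gamma\text{ in }A.
\]
\end{definition}

Note that subsets of members of $\A$ belong to $\A$.

\begin{lemma}\label{family} $ $
\begin{enumerate}
\item Every uncountable $Z\subseteq\omega_1$ has an infinite subset in $\A$.
\item For any pairwise disjoint finite sets $F_\xi\subseteq\omega_1$,
$\xi<\omega_1$, there are $\xi\ne\eta$ such that every $A\in\A$ included in
$F_\xi\cup F_\eta$ and meeting both $F_\xi$ and $F_\eta$ has just two elements.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Z_0=Z$. Given an uncountable $Z_i$, let $\alpha_i=\min Z_i$ and choose
an uncountable $Z_{i+1}\subseteq Z_i\setminus\{\alpha_i\}$ on which
$e(\alpha_i,\cdot)$ has a constant value $n_i$. Then $(\alpha_i)$ is increasing
and $e(\alpha_i,\alpha_j)=n_i$ for $i<j$. Like any sequence in $\N$, $(n_i)$
has a nondecreasing subsequence. The corresponding ordinals $\alpha_i$ form a
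member of $\A$.

(2) Passing to an uncountable subfamily, we may assume that one $m\in\N$ bounds
$e$ on the pairs from each $F_\xi$. By disjointness we can fix $\eta\ge\omega$
such that $F_\eta$ lies above the countable set $\bigcup_{k<\omega}F_k$. For
each $\gamma\in F_\eta$ only finitely many $\alpha<\gamma$ satisfy
$e(\alpha,\gamma)\le m$. So there is $\xi<\omega$ such that
$e(\alpha,\gamma)>m$ for all $\alpha\in F_\xi$ and $\gamma\in F_\eta$.

If $A$ is as in the statement, then $\alpha=\min A\in F_\xi$ and
$\gamma=\max A\in F_\eta$. A third element $\beta\in A$ would belong to $F_\xi$
or to $F_\eta$, giving
$\min\{e(\alpha,\beta),e(\beta,\gamma)\}\le m<e(\alpha,\gamma)$. This is
impossible for $A\in\A$.
\end{proof}

\section{General $p$-tame spaces}

In this section $\X$ is $p$-tame and $\lambda=\|(1,1)\|_p$. Thus
$\lambda=\sqrt2$ for $p=2$ and $\lambda=1$ for $p=\infty$.

\begin{lemma}\label{tails}
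Suppose that $\Y$ is an uncountable $\delta$-separated set in
$(\X,\nn{\cdot})$ and $\gamma<\omega_1$. Then
$\lambda\nn{P_{[\gamma,\omega_1)}x}\ge\delta$ for some $x\in\Y$.
\end{lemma}

\begin{proof}
Otherwise there are $\varepsilon>0$ and distinct $x_\xi\in\Y$, $\xi<\omega_1$,
such that $\lambda\nn{P_{[\gamma,\omega_1)}x_\xi}<\delta-4\varepsilon$. Choose
finite sets $F_\xi$ with $\nn{x_\xi-P_{F_\xi}x_\xi}<\varepsilon$. We may assume
that $F_\xi\cap F_\eta=R$ for $\xi\neq\eta$ and, after discarding countably
many indices, that $F_\xi\setminus R\subseteq[\gamma,\omega_1)$. So
$z_\xi=P_{F_\xi\setminus R}x_\xi$ satisfies
$\lambda\nn{z_\xi}<\delta-4\varepsilon$. The pairs $(P_Rx_\xi,\pi(z_\xi))$ lie
in the separable space $P_R\X\times\ell_1$. Hence, passing to an uncountable
subfamily again, we may assume that for all $\xi,\eta$
\[
\nn{P_Rx_\xi-P_Rx_\eta}<\varepsilon
\quad\text{and}\quad
\|\pi(z_\xi)-\pi(z_\eta)\|_1<\varepsilon.
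\]
Take $\xi\ne\eta$ given by Definition \ref{def-tame}(b) for the sets
$F_\xi\setminus R$. For every $n\in\N$,
\[
\pi_n(z_\xi-z_\eta)=\|(\pi_n(z_\xi),\pi_n(z_\eta))\|_p
\le\lambda\pi_n(z_\xi)+|\pi_n(z_\xi)-\pi_n(z_\eta)|.
\]
Summing over $n$ gives $\nn{z_\xi-z_\eta}<\delta-3\varepsilon$. Therefore
$\nn{x_\xi-x_\eta}<\delta$, a contradiction.
\end{proof}

\begin{proposition}\label{renorming}
In $(\X,\nn{\cdot})$ every equilateral set is countable, and so is every
$(\lambda+\varepsilon)$-separated subset of the unit sphere, for any
$\varepsilon>0$.
\end{proposition}

\begin{proof}
The second assertion follows from Lemma \ref{tails} with $\gamma=0$.

Suppose that $\Y$ is uncountable and equilateral. By scaling we may assume that
it is $\lambda$-equilateral. We choose $x_\xi\in\Y$ by recursion on
$\xi\le\omega+1$. At stage $\xi$ take $\gamma_\xi<\omega_1$ above the supports
of all the earlier vectors, and use Lemma \ref{tails} to find $x_\xi\in\Y$ such
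that
\[
v_\xi=P_{[\gamma_\xi,\omega_1)}x_\xi\quad\text{satisfies}\quad\nn{v_\xi}\ge1.
\]
The sets $I_\xi=\supp(v_\xi)$ are nonempty and pairwise disjoint, and $x_\eta$
vanishes on $I_\xi$ for $\eta<\xi$. In particular the vectors $x_\xi$ are
distinct. We will show that
\begin{equation}\label{limit}
\lim_{k\to\infty}\pi_n(v_k)=\pi_n(v_\xi)
\quad\text{for all }n\in\N\text{ and }\xi\in\{\omega,\omega+1\}.
\end{equation}
This gives $\pi(v_\omega)=\pi(v_{\omega+1})$, so $I_\omega=I_{\omega+1}$ by
Lemma \ref{support}, which is a contradiction.

Fix $\xi\in\{\omega,\omega+1\}$. For $k<\omega$ we have
$v_k-v_\xi=P_{I_k\cup I_\xi}(x_k-x_\xi)+P_{I_k}x_\xi$, and hence
\begin{equation}\label{upper}
\nn{v_k-v_\xi}\le\lambda+\nn{P_{I_k}x_\xi}.
\end{equation}
For $s,t\ge0$ let
\[
g(s,t)=\|(s,t)\|_p-\lambda\,\frac{s+t}{2}.
\]
This function is continuous, nonnegative, and zero only when $s=t$. For
$p<\infty$ this follows from the strict convexity of $t\mapsto t^p$, and for
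$p=\infty$ we have $g(s,t)=|s-t|/2$. By Definition \ref{def-tame}(a) and
\eqref{upper},
\[
\sum_{n\in\N}g\big(\pi_n(v_k),\pi_n(v_\xi)\big)
\le\nn{v_k-v_\xi}-\lambda\,\frac{\nn{v_k}+\nn{v_\xi}}{2}
\le\nn{P_{I_k}x_\xi}.
\]
The right-hand side tends to $0$ as $k\to\infty$, since the sets $I_k$ are
disjoint. For fixed $n$ the sequence $(\pi_n(v_k))_{k<\omega}$ is bounded,
because $\Y$ is bounded. Each of its cluster points $s$ satisfies
$g(s,\pi_n(v_\xi))=0$, that is, $s=\pi_n(v_\xi)$. This proves \eqref{limit}.
\end{proof}

\section{A Hilbert generated space from the family $\A$}

With $\A$ as in Definition \ref{def-family}, for $x\in\R^{\omega_1}$ put
\[
\|x\|=\max\Big\{\|x\|_\infty,\ \frac12\sup_{A\in\A}\|P_Ax\|_2\Big\}.
\]
The factor $\frac12$ prevents two-element sets from affecting the norm. Since
$\|\cdot\|$ dominates $\|\cdot\|_\infty$ and is lower semicontinuous for
pointwise convergence, the functions with $\|x\|<\infty$ form a Banach space.
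Let $\W$ be the closure of $c_{00}(\omega_1)$ in it.

\begin{proposition}\label{W-tame}
The space $\W$ is nonseparable, Hilbert generated and $\infty$-tame.
\end{proposition}

\begin{proof}
We have $\|x\|_\infty\le\|x\|\le\|x\|_2$. So the vectors $1_{\{\alpha\}}$ have
norm one and are $1$-separated, and the inclusion $\ell_2(\omega_1)\to\W$ is
bounded with dense range. Each $P_B$, $B\subseteq\omega_1$, preserves
$c_{00}(\omega_1)$ and does not increase the norm. So it acts on $\W$ with norm
at most one, which also gives Definition \ref{def-tame}(a) for $p=\infty$.

For (b), take $\xi\neq\eta$ from Lemma \ref{family}(2) and let $x,y$ be
supported in $F_\xi,F_\eta$ respectively. If $A\in\A$, then
$A\cap(F_\xi\cup F_\eta)$ is included in $F_\xi$, or is included in $F_\eta$,
or has two elements. Accordingly $\frac12\|P_A(x+y)\|_2$ is at most $\|x\|$, or
$\|y\|$, or $\|x+y\|_\infty$. As $\|x+y\|_\infty\le\max\{\|x\|,\|y\|\}$, we
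obtain $\|x+y\|\le\max\{\|x\|,\|y\|\}$.
\end{proof}

\begin{proposition}\label{W-l2}
The space $\ell_2$ embeds isomorphically into every nonseparable subspace $\Y$
of $\W$.
\end{proposition}

\begin{proof}
No countable set includes the supports of all members of $\Y$. So there are
$\delta>0$, an uncountable $Z\subseteq\omega_1$ and unit vectors
$y_\alpha\in\Y$ with $y_\alpha(\alpha)>2\delta$ for $\alpha\in Z$. By Lemma
\ref{family}(1) fix an infinite $A\subseteq Z$ in $\A$.

For $k\ge1$ we construct vectors $u_k\in\Y$, pairwise disjoint finite sets
$G_k$ and points $\alpha_k\in A\cap G_k$ such that
\[
\|u_k\|\le2,\qquad u_k(\alpha_k)>\delta,\qquad
\|u_k-P_{G_k}u_k\|<2^{-k}\delta/4.
\]
At stage $k$ let $F=\bigcup_{j<k}G_j$ and $\varepsilon=2^{-k}\delta/8$. The
vectors $P_Fy_\alpha$ form a bounded set in a finite dimensional space. So
there is an infinite $B\subseteq A\setminus F$ such that
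$\|P_F(y_\alpha-y_\beta)\|<\varepsilon$ for all $\alpha,\beta\in B$. Pick any
$\beta\in B$, then pick $\alpha_k\in B$ with $|y_\beta(\alpha_k)|<\delta$, and
put $u_k=y_{\alpha_k}-y_\beta$. If $H\ni\alpha_k$ is a finite set with
$\|u_k-P_Hu_k\|<\varepsilon$, then $G_k=H\setminus F$ is as required.

Let $a=(a_k)$ be a finitely supported sequence of reals and let
$w=\sum_ka_kP_{G_k}u_k$. The coordinates $\alpha_k$ show that
$\|w\|\ge\frac12\|P_Aw\|_2\ge\frac\delta2\|a\|_2$. The square of each seminorm
in the definition of $\|\cdot\|$ is subadditive on disjointly supported
vectors, so $\|w\|^2\le\sum_ka_k^2\|P_{G_k}u_k\|^2\le4\|a\|_2^2$. Finally,
$\|w-\sum_ka_ku_k\|\le\frac\delta4\|a\|_2$. Hence
\[
\frac\delta4\|a\|_2\le\Big\|\sum_ka_ku_k\Big\|
\le\Big(2+\frac\delta4\Big)\|a\|_2,
\]
and the closed span of the vectors $u_k$ is a copy of $\ell_2$ in $\Y$.
\end{proof}

\section{Questions}

Our argument does not settle the other two problems from
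\cite[Section 5]{kr}.

\begin{question}[Koszmider and Ryduchowski] $ $
\begin{enumerate}
\item Must a reflexive space of infinite dimension contain an infinite
equilateral set?
\item Must a nonseparable Hilbert generated space contain uncountably many unit
vectors whose mutual distances all exceed $1$?
\end{enumerate}
\end{question}

The strong colorings used in \cite{kr} also yield a property which is not part
of Theorem \ref{main} and which we do not claim for our spaces: for some
$\varepsilon>0$, no uncountable set has all its distances in
$(1-\varepsilon,1+\varepsilon)$. Koszmider \cite{pk-ramsey} asks whether a
nonseparable Banach space with this property exists in ZFC.

\end{document}
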